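\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\title{Cylindrical contact homology for arbitrary almost complex structures in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ker}{\op{Ker}}
\newcommand{\Coker}{\op{Coker}}
\newcommand{\CZ}{\op{CZ}}
\newcommand{\ind}{\op{ind}}
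\newcommand{\sgn}{\op{sgn}}
\newcommand{\gr}{\op{gr}}
\newcommand{\hd}{\widehat{\delta}}

\begin{document}

\maketitle

\begin{abstract}
Let $\lambda$ be a nondegenerate contact form on a closed three-manifold. We prove that for every compatible almost complex structure $J$, generic or not, the index one holomorphic cylinders between two Reeb orbits are regular and finite in number. Their count need not square to zero, even on a convex hypersurface in $\R^4$. We correct it by an explicit finite count of broken $J$-holomorphic cylinders, which vanishes for generic $J$. The corrected count is a differential whenever the index one planes cancel, and in particular for every dynamically convex $\lambda$ and every $J$. Up to isomorphism, the resulting chain complex does not depend on $J$.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\subsection{Introduction}

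The cylindrical contact homology of Eliashberg-Givental-Hofer \cite{egh} comes from a chain complex whose generators are Reeb orbits and whose differential should count $J$-holomorphic cylinders. Virtual techniques, such as those of Pardon \cite{pardon}, now give a version of this count in great generality. However, the virtual numbers depend on auxiliary choices and are hard to read off from the curves. It is therefore useful to know when the curves themselves determine a differential.

Hutchings and Nelson \cite{hn} proved that they do for a nondegenerate contact form on a closed three-manifold, under three hypotheses:
\begin{enumerate}
\item The contact form is dynamically convex.
\item Contractible Reeb orbits of Conley-Zehnder index $3$ are embedded.
\item $J$ is generic.
\end{enumerate}
They report in \cite[\S1]{hn2} that the second hypothesis can be dropped. Recently de Oliveira and Salom\~ao \cite{os} weakened the first. They allow contractible orbits of index $2$, provided that contractible orbits of index $2$ and $3$ are embedded, and that equally many holomorphic planes approach each index $2$ orbit from its two sides. For the case with no contractible orbits, see also Bao-Honda \cite{bh}. All of these results need $J$ to be generic. This is inconvenient, because the almost complex structures for which one can actually find the curves tend to be integrable or symmetric.

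In this paper we allow $J$ to be arbitrary. We also drop the second hypothesis, and replace the first by the vanishing of a count of planes. It turns out that the usual count of cylinders always makes sense, but that its square can be nonzero. The remedy is to count in addition those broken cylinders that turn in a prescribed direction at each break.

The model to keep in mind is a gradient flow on an oriented surface which has flow lines between saddles. Rotating the vector field through a small angle, as in Duff \cite{duff}, destroys all of these connections. The separatrices of the rotated field follow broken flow lines that always turn the same way. We will see that low index holomorphic curves behave similarly, with the Reeb vector field distinguishing left from right. For Morse complexes built from broken flow lines in the absence of transversality, see \cite{bll,bz,dy}.

\subsection{Holomorphic curves and trees}
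\label{sec:trees}

Let $\lambda$ be a nondegenerate contact form on a closed three-manifold $Y$, with contact structure $\xi$ and Reeb vector field $R$. Reeb orbits may be multiply covered. We write $d(\gamma)$ for the covering multiplicity of $\gamma$, and call its period the \emph{action}. An orbit is \emph{even} or \emph{odd} according to the parity of its Conley-Zehnder index. It is \emph{bad} if it is an even degree cover of a negative hyperbolic orbit, and \emph{good} otherwise.

Let $J$ be any \emph{$\lambda$-compatible} almost complex structure on $\R\times Y$. That is, $J$ is $\R$-invariant, sends $\partial_s$ to $R$, and restricts to a $d\lambda$-compatible complex structure on $\xi$.

By a \emph{curve} we mean a connected, genus zero, possibly multiply covered $J$-holomorphic curve with one positive end and any number of negative ends at Reeb orbits. Curves are taken modulo reparametrization and, unless a representative is chosen, modulo $\R$-translation. The \emph{action} of a curve is that of its positive end. A curve is \emph{nontrivial} if it is not a (possibly branched) cover of a cylinder $\R\times\gamma$. We write $\ind(u)$ for the Fredholm index of $u$, $d(u)$ for its covering multiplicity, and $h_+(u)$ for its number of even ends.

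\begin{definition}
A nontrivial curve $u$ is \emph{taut} if it has at least one even end, at most one odd end, and $\ind(u)=2-h_+(u)$. It is \emph{obstructed} if it is taut and $h_+(u)\ge2$.
\end{definition}

The taut curves that are not obstructed are exactly the planes and cylinders of index one. The simplest obstructed curves are index zero cylinders between even orbits. For generic $J$ there are no obstructed curves, see Lemma~\ref{lem:covers}.

Fix a base point on each embedded Reeb orbit. A \emph{marker} for an end at $\gamma$ is one of the $d(\gamma)$ preimages of the base point in the circle at infinity of that end. It identifies this circle with the domain of $\gamma$.

Let $A_\gamma=-J\nabla_t$ be the asymptotic operator on sections of $\gamma^*\xi$, where $\nabla$ is given by the linearized Reeb flow. By \cite{hwz1,s1}, an end of a nontrivial curve is the graph over $\R\times\gamma$ of a section $e^{\mu s}(\varphi(t)+o(1))$. Here $\varphi\neq0$ is an eigenfunction of $A_\gamma$ with eigenvalue $\mu$, which is negative at a positive end and positive at a negative end. We call $\varphi$ the \emph{leading term}. Translating the curve multiplies it by a positive number.

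Suppose that $\gamma$ is even. By \cite[\S3]{hwz2}, the largest negative eigenvalue $-\mu^s(\gamma)$ and the smallest positive eigenvalue $\mu^u(\gamma)$ are simple. Call their eigenspaces $E^s(\gamma)$ and $E^u(\gamma)$. Nonzero elements of these two lines are pointwise linearly independent. The generator of the deck group $\Z/d(\gamma)$ acts on both lines by $+1$ if $\gamma$ is good, and by $-1$ if $\gamma$ is bad. We will see in Lemma~\ref{lem:c} that the leading term of a taut curve lies in $E^s$ at an even positive end, and in $E^u$ at an even negative end.

\begin{definition}
A \emph{building} is a finite connected acyclic graph whose vertices are curves, none of which is an unbranched cover of a cylinder $\R\times\gamma$. Each edge pairs a negative end of one vertex with the positive end of another at the same orbit, and includes an identification of the two circles at infinity over that orbit. Unpaired ends are called \emph{free}. Exactly one free end is positive, and its action is the \emph{action} of the building.

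A \emph{tree} is a building whose vertices are taut and whose edges are at even orbits. The \emph{turn} of an edge $e$ of a tree is
\[
\sigma_e=\op{sign}d\lambda(\varphi^s,\varphi^u)\in\{\pm1\},
\]
where $\varphi^s\in E^s$ and $\varphi^u\in E^u$ are the leading terms of the lower and upper curve at $e$.
\end{definition}

\begin{definition}
A \emph{rooted tree} is a tree with exactly one even free end, called the \emph{root}, and at most one odd free end, together with a marker at the root. It is a \emph{plane tree} if it has no odd free end. Otherwise it goes \emph{from $\alpha$ to $\beta$}, where these are the orbits at its positive and negative free ends.

A rooted tree is \emph{coherent} if either the root is a positive end and every turn is $+1$, or the root is a negative end and every turn is $-1$.
\end{definition}

Rooted trees are counted up to isomorphism. They have no nontrivial automorphisms, since an automorphism of a curve that fixes an end and a marker there is the identity.

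\subsection{Cylindrical contact homology}

Let $CC^\Q(Y,\lambda)$ be the rational vector space with basis the good Reeb orbits. It is graded by parity and filtered by action. As in \cite{hn}, put $\kappa\alpha=d(\alpha)\alpha$ and
\begin{equation}
\label{eqn:delta}
\langle\delta\alpha,\beta\rangle=\sum_{u\in\M^J_1(\alpha,\beta)/\R}\frac{\sgn(u)}{d(u)}.
\end{equation}
Here $\M^J_1(\alpha,\beta)$ is the space of index one cylinders from $\alpha$ to $\beta$, and the signs come from coherent orientations \cite{bm}.

By Lemma~\ref{lem:signs}, we can choose coherent orientations, and orient the lines $E^s$ and $E^u$ of each good even orbit, so that $\sgn(u)$ is the sign of the leading term of $u$ at its even end. Orient the lines of the bad orbits arbitrarily. For any rooted tree $T$, let $\sgn(T)$ be the sign of its leading term at the root.

If $\alpha$ and $\beta$ are good orbits of opposite parity, and $\gamma$ is the even one, define
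\begin{equation}
\label{eqn:hd}
\langle\hd\alpha,\beta\rangle=\frac{1}{d(\gamma)}\sum_{\substack{T\text{ coherent,}\\ \text{from }\alpha\text{ to }\beta}}\sgn(T).
\end{equation}
The other coefficients of $\hd$ are zero. The trees with one vertex contribute exactly \eqref{eqn:delta}, and every other rooted tree contains an obstructed curve. Likewise, for an even orbit $\gamma$ define
\[
\nu(\gamma)=\sum_{\substack{T\text{ coherent plane tree}\\ \text{with root at }\gamma}}\sgn(T).
\]
If $\gamma$ is bad, then rotating the marker shows that $\nu(\gamma)=0$. We write $\delta_J$, $\hd_J$, $\nu_J$ when we need to specify $J$. For generic $J$ we have $\hd=\delta$, and $\nu$ is the usual count of index one planes.

\subsection{The main result}

\begin{theorem}
\label{thm:main}
Let $\lambda$ be a nondegenerate contact form on a closed three-manifold $Y$, and let $J$ be any $\lambda$-compatible almost complex structure.
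\begin{description}
\item{(a)} There are only finitely many taut curves below any given action, and the planes and cylinders of index one are cut out transversely. In particular $\delta$, $\hd$ and $\nu$ are well defined.
\item{(b)} If $\nu=0$, then $\hd\kappa\hd=0$. Thus $\partial=\hd\kappa$ is a differential on $CC^\Q(Y,\lambda)$.
\item{(c)} If $\nu=0$ for one $J$, then $\nu=0$ for every $J$. In this case the graded filtered complex $(CC^\Q(Y,\lambda),\partial)$ is independent of $J$ up to isomorphism.
\end{description}
\end{theorem}

Recall that $\lambda$ is \emph{dynamically convex} if it has no contractible orbits, or if $c_1(\xi)$ vanishes on $\pi_2(Y)$ and all contractible orbits have $\CZ\ge3$. There are then no index one planes. Hence there are no plane trees, and every rooted tree is a chain of cylinders. This gives:

\begin{corollary}
\label{cor:dc}
If $\lambda$ is nondegenerate and dynamically convex, then $\hd\kappa$ is a differential for every $\lambda$-compatible $J$. If $J$ has no nontrivial index zero cylinder between even orbits, then $\hd=\delta$, and so $\delta\kappa\delta=0$.
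\end{corollary}

The correction cannot be omitted. Indeed, the theorem of \cite{hn} becomes false if one only deletes the word ``generic'':

\begin{theorem}
\label{thm:example}
There is a strictly convex hypersurface in $\R^4$ whose standard contact form $\lambda$ is nondegenerate, and a $\lambda$-compatible $J$, such that $\delta\kappa\delta\neq0$.
\end{theorem}

\begin{remark}[\bf the dynamically convex case]
In Corollary~\ref{cor:dc}, the coefficient $\langle\hd\alpha,\beta\rangle$ is a sum over chains of nontrivial cylinders $u_0,\ldots,u_n$ from $\alpha$ to $\beta$, broken along even orbits $\gamma_1,\ldots,\gamma_n$. The cylinder with an odd end has index one, and the others have index zero. Such a chain contributes
\[
\pm\frac{w_1\cdots w_n}{d(u_0)\cdots d(u_n)},
\]
with the sign of the leading term at the root. If $\gamma_i$ is good, then $w_i$ is $d(\gamma_i)$ when the turn there has the required sign, and $0$ when it does not. If $\gamma_i$ is bad, then $w_i=d(\gamma_i)/2$.
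\end{remark}

\begin{remark}[\bf on the hypotheses]
For generic $J$, the condition $\nu=0$ says that the differential of the contact homology algebra has no constant term. It holds under the hypotheses of \cite{os}. So Theorem~\ref{thm:main} contains the results of \cite{hn} and the criterion of \cite{os}, as well as the extension to orbits with $\CZ=2$ anticipated in \cite[\S1.4]{hn}. We do not study the dependence of the homology on $\lambda$.
\end{remark}

\begin{remark}[\bf on the methods]
The definition of $\hd$ involves no perturbation of any kind. Our main task is to prove part (a), and to identify $\hd$ below any action bound with the operator $\delta$ of a suitable nearby $J'$. This uses only classical methods. Parts (b) and (c) then follow quickly by applying Pardon's theorem \cite{pardon} to $J'$. For Corollary~\ref{cor:dc} one can avoid virtual techniques altogether, see Remark~\ref{rem:classical}.
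\end{remark}

In \S\ref{sec:index} we show that taut curves can only degenerate to trees. In \S\ref{sec:breaking} we prove an estimate relating the neck lengths in such a degeneration, and deduce part (a). In \S\ref{sec:proof} we determine which trees can be glued after perturbing $J$, and finish the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:example} is proved in \S\ref{sec:example}.

\section{Index calculations}
\label{sec:index}

The arguments from here through \S\ref{sec:gluing} also apply in an open contact three-manifold, to curves which stay over a compact set. For curves of action less than $L$, they use nondegeneracy only of the orbits of action less than $L$.

\subsection{Taut curves}

Choose trivializations $\tau$ of $\xi$ over the embedded Reeb orbits, and let $\theta(\gamma)$ be the rotation number of $\gamma$. Then $\CZ_\tau(\gamma)=\floor{\theta(\gamma)}+\ceil{\theta(\gamma)}$ and $\theta(\gamma^m)=m\theta(\gamma)$. The orbit $\gamma$ is even exactly when $\theta(\gamma)\in\Z$.

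By \cite[\S3]{hwz2}, the winding number of an eigenfunction of $A_\gamma$ is a nondecreasing function of the eigenvalue, and takes each integer value twice, counted with multiplicity. Its maximum over negative eigenvalues is $\floor{\theta(\gamma)}$, and its minimum over positive eigenvalues is $\ceil{\theta(\gamma)}$. Call an end \emph{extremal} if its leading term attains the relevant bound.

If $u$ has its positive end at $\alpha$ and negative ends at $\beta_1,\ldots,\beta_n$, put
\[
c(u)=c_\tau(u)-\chi(u)+\floor{\theta(\alpha)}-\sum_i\ceil{\theta(\beta_i)},
\]
where $c_\tau$ is the relative first Chern class of $u^*\xi$. This is the normal Chern number of \cite{wendl}. Since $\ind(u)=-\chi(u)+2c_\tau(u)+\CZ_\tau(\alpha)-\sum_i\CZ_\tau(\beta_i)$ and $\chi(u)=1-n$, we have
\begin{equation}
\label{eqn:c}
2c(u)=\ind(u)-2+h_+(u).
\end{equation}
In particular taut curves have $c=0$. Let $\pi$ denote the projection from $T(\R\times Y)$ to $\xi$ along $\partial_s$ and $R$.

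\begin{lemma}[\cite{hwz2}]
\label{lem:c}
If $u$ is nontrivial, then $c(u)\ge0$. Equality holds if and only if $\pi\circ du$ is nowhere zero and all ends are extremal. In that case $u$ projects to an immersion in $Y$ which is transverse to $R$.
\end{lemma}

\begin{proof}
The section $\pi\circ du$ of $\op{Hom}_\C(T\Sigma,u^*\xi)$, where $\Sigma$ is the domain, has finitely many zeroes, all positive. Their number is $c_\tau(u)-\chi(u)$, plus the winding number of the leading term at the positive end, minus those at the negative ends. This is at most $c(u)$, with equality exactly when all ends are extremal.
\end{proof}

\begin{lemma}
\label{lem:covers}
Let $u$ be taut, and let $\overline{u}$ be the underlying somewhere injective curve. Then $\overline{u}$ is taut, the covering is unbranched, and it preserves the parity of ends. If $u$ is obstructed, then so is $\overline{u}$.
\end{lemma}

\begin{proof}
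Since $\pi\circ du$ is nowhere zero, the covering is unbranched and $\pi\circ d\overline{u}$ is nowhere zero. Suppose that an end of $u$ covers, with degree $k$, an end of $\overline{u}$ with winding number $w$ and rotation number $\theta$. At a positive end, extremality says that $kw=\floor{k\theta}$. This implies that $w=\floor{\theta}$, and that $k\theta\in\Z$ if and only if $\theta\in\Z$. Negative ends are symmetric. So $\overline{u}$ is taut by Lemma~\ref{lem:c}. Finally, if $h_+(\overline{u})=1$ then $\overline{u}$ is a plane or a cylinder, and its unbranched cover $u$ also has $h_+(u)=1$.
\end{proof}

For generic $J$, nontrivial somewhere injective curves have positive index \cite{dragnev}, so the lemma shows that there are no obstructed curves.

\subsection{Low index buildings}

By \cite{behwz}, a sequence of nontrivial curves of bounded action, for a convergent sequence of almost complex structures, has a subsequence converging to a building. Here we delete the trivial cylinders from the limit. There are no nodes, because the genus is zero and each nonconstant component needs a positive end.

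For a building $B$, define $\ind(B)$, $c_\tau(B)$ and $\chi(B)$ by summing over the vertices, and define $h_+(B)$ and $c(B)$ using the free ends. Then \eqref{eqn:c} still holds. The following is similar in spirit to Wendl's compactness theorem \cite{wendlc} for curves with embedded projections.

\begin{proposition}
\label{prop:buildings}
Let $B$ be a building.
\begin{description}
\item{(a)} If $B$ has no negative free end, then $\ind(B)\ge1$.
\item{(b)} If $B$ has at least one even free end, at most one odd free end, and $\ind(B)=2-h_+(B)$, then $B$ is a tree.
\end{description}
In particular, every limit of taut curves is a tree.
\end{proposition}

\begin{proof}
Let $\widetilde{c}$ be $c$ plus the number of odd negative (free) ends, so that
\[
\widetilde{c}=c_\tau-\chi+\floor{\theta(\alpha)}-\sum_i\floor{\theta(\beta_i)}.
\]
Then $\widetilde{c}(B)=\sum_v\widetilde{c}(v)$. For a nontrivial vertex $v$, Lemma~\ref{lem:c} shows that $\widetilde{c}(v)$ is at least the number of odd negative ends of $v$. Any other vertex is a branched cover of $\R\times\gamma$, with $\gamma$ embedded, having $n\ge2$ negative ends of multiplicities $m_1,\ldots,m_n$. For such a vertex, writing $\theta=\theta(\gamma)$,
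\begin{equation}
\label{eqn:branched}
\widetilde{c}(v)=n-1+\floor{(m_1+\cdots+m_n)\theta}-\sum_i\floor{m_i\theta}\ge1.
\end{equation}

(a) We have $c(B)=\widetilde{c}(B)\ge0$ and $h_+(B)\le1$. Now use \eqref{eqn:c}.

(b) Here $c(B)=0$, so $\widetilde{c}(B)\in\{0,1\}$ is the number of odd negative free ends. Suppose that some vertex $v$ is a branched cover as above. Then $\widetilde{c}(B)=\widetilde{c}(v)=1$ and $n=2$. All other vertices have $\widetilde{c}=0$, and hence no odd negative ends. So the odd free end of $B$ is a negative end of $v$, and the positive end of $v$ is even. Thus $(m_1+m_2)\theta$ is an integer while $m_1\theta$ and $m_2\theta$ are not. Then \eqref{eqn:branched} gives $\widetilde{c}(v)=2$, a contradiction.

So all vertices are nontrivial. Additivity of $\widetilde{c}$ says that $\sum_vc(v)$ plus the number of odd edges is zero. Hence all edges are even and all vertices are taut.
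\end{proof}

\section{Ruling out bad breaking}
\label{sec:breaking}

\subsection{Automatic transversality}

Let $v$ be a taut curve, with a chosen representative. It is immersed. Let $N$ be its normal bundle for the metric $ds^2+\lambda^2+d\lambda(\cdot,J\cdot)$, and let $D_v$ be the deformation operator on sections of $N$. On sections that decay at the ends, $D_v$ has index $\ind(v)$, and $v$ is cut out transversely exactly when $D_v$ is surjective \cite{wendl}.

The normal component $\eta_1$ of $\partial_s$ lies in $\Ker(D_v)$. If an end of $v$ is the graph of $e^{\mu s}(\varphi+o(1))$, then on that end
\begin{equation}
\label{eqn:eta1}
\eta_1=-\mu e^{\mu s}(\varphi+o(1)).
\end{equation}

For an end $e$ of $v$ at an even orbit $\gamma$, the slowest growing solutions on that end are described by
\[
(\mu_{v,e},E_{v,e})=\begin{cases}(\mu^u(\gamma),E^u(\gamma))&\text{if $e$ is positive,}\\ (\mu^s(\gamma),E^s(\gamma))&\text{if $e$ is negative.}\end{cases}
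\]
Let $W_v$ be the exponentially weighted Sobolev space of sections of $N$ which decay at the odd end, if there is one, and which may grow at each even end $e$ at a rate slightly larger than $\mu_{v,e}$.

\begin{lemma}
\label{lem:linear}
\begin{description}
\item{(a)} On $W_v$ the operator $D_v$ is surjective. Its kernel is spanned by $\eta_1$ and a section $\eta_0$ such that $(\eta_1,\eta_0)$ is everywhere an oriented basis of $N$. On each even end $e$ we have $\eta_0=e^{\mu_{v,e}|s|}(\varphi_{v,e}+o(1))$ with $0\neq\varphi_{v,e}\in E_{v,e}$.
\item{(b)} On decaying sections, $\Ker(D_v)=\R\eta_1$ and $\dim\Coker(D_v)=h_+(v)-1$.
\end{description}
\end{lemma}

\begin{proof}
We count zeroes, as in \cite{hwz2,wendl}. A nonzero solution of $D_v\eta=0$ in $W_v$ has an eigenfunction as its leading term on each end. Since $E^s$ and $E^u$ have the same winding number, the winding of $\eta$ is at most $\floor{\theta}$ at the positive end and at least $\ceil{\theta}$ at each negative end. Also $c_1(N,\tau)=c_\tau(v)-\chi(v)$. So the number of zeroes of $\eta$, all of which are positive, is at most $c(v)=0$. Hence $\eta$ is nowhere zero and attains all the winding bounds.

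It follows that the kernel in $W_v$ has dimension at most two. The index on $W_v$ is $\ind(v)+h_+(v)=2$. So $D_v$ is surjective there, and a basis of the kernel is a basis of each fiber. If $\eta_0$ decayed at an even end, its leading term there would be proportional to that of $\eta_1$. A linear combination of the two would then fail to attain the winding bound. This proves (a), and (b) follows because $v$ has an even end.
\end{proof}

In particular, planes and cylinders of index one are cut out transversely, and their deck transformations act trivially on the kernel. The same count of zeroes determines their signs.

\begin{lemma}
\label{lem:signs}
One can choose coherent orientations, and orientations of $E^s(\gamma)$ and $E^u(\gamma)$ for each good even $\gamma$, so that the sign of every index one plane or cylinder with good ends is the sign of its leading term at the even end. These choices involve only the asymptotic operators.
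\end{lemma}

\begin{proof}
The tangential part of the linearized equation is complex linear, so we may work with operators on line bundles. Recall that the orientation line $o(A)$ of an asymptotic operator $A$ is that of the determinant of a Cauchy-Riemann operator on the plane asymptotic to $A$. For an operator $D$ on the cylinder from $A_+$ to $A_-$, linear gluing gives $o(D)\otimes o(A_-)\simeq o(A_+)$. Coherent orientations are obtained by choosing generators of the lines $o(A)$.

An index zero operator on a plane or cylinder with only odd ends is invertible, since a nonzero element of its kernel would have at most $-1$ zeroes. For odd $A$, use such an operator on the plane to choose the generator of $o(A)$. Gluing preserves invertibility, so the coherent orientation of each of these invertible operators is the tautological one.

Let $\gamma$ be good and even, and choose any generator of $o(A_\gamma)$. Let $a$ be slightly larger than $\mu^s(\gamma)$, so that $A_\gamma+a$ is odd. Let $\rho(s)$ equal $1$ for $s\ll0$ and $0$ for $s\gg0$. The model operator $\partial_s-A_\gamma-a\rho(s)$ is surjective with kernel $E^s(\gamma)$. Give $E^s(\gamma)$ its coherent orientation.

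If $u$ has index one and its positive end is at $\gamma$, then $D_u$ is homotopic, with fixed asymptotics, to the model operator glued to an invertible one. By the proof of Lemma~\ref{lem:linear}, throughout the homotopy the operator is surjective, and the leading term identifies its kernel with $E^s(\gamma)$. So this identification preserves orientation. The sign of $u$ compares $\eta_1$ with the coherent orientation, and the claim follows from \eqref{eqn:eta1}. Negative even ends are treated in the same way, using $E^u(\gamma)$ and absorbing the sign in \eqref{eqn:eta1} into its orientation.
\end{proof}

\subsection{Melnikov numbers}

A \emph{variation} of $J$ is a $J$-antilinear endomorphism $Q$ of $\xi$. We write $J+Q$ for the $\lambda$-compatible structure which equals $J\exp(-JQ)$ on $\xi$. Suppose that $Q$ vanishes near the orbits at the ends of $v$. The equation for the graph of a section $\eta$ of $N$ to be $(J+Q)$-holomorphic has linearization
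\[
D_v\eta+P(Q)=0,
\]
where $P(Q)$ is a fixed multiple of the normal part of $Q\circ\pi\circ dv\circ j$. It has compact support.

By Lemma~\ref{lem:linear}, for any continuous compactly supported $P$ the equation $D_v\eta+P=0$ has a solution $\eta\in W_v$, unique up to adding multiples of $\eta_0$ and $\eta_1$. For an even end $e$, let $\gr_e(\eta)$ be the real number such that $\eta-\gr_e(\eta)\eta_0$ decays on $e$. For two even ends $e$ and $f$, the difference $\gr_e(\eta)-\gr_f(\eta)$ depends only on $P$. When $P=P(Q)$ we call it the \emph{Melnikov number}
\[
m^v_{e,f}(Q)=\gr_e(\eta)-\gr_f(\eta),
\]
by analogy with the splitting of separatrices.

Fix $f$. These differences vanish for all $e\neq f$ exactly when there is a decaying solution. By Lemma~\ref{lem:linear}(b), they therefore define an isomorphism
\begin{equation}
\label{eqn:coker}
\Coker(D_v)\simeq\R^{h_+(v)-1}.
\end{equation}
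If $v$ covers $\overline{v}$, then by Lemma~\ref{lem:covers} we can pull back $\eta_0$ and $\eta$ from $\overline{v}$. So the Melnikov numbers of $v$ have the same signs as those of the corresponding ends of $\overline{v}$.

\subsection{An estimate on neck lengths}

Let $T$ be a tree, and suppose that $J_k$-holomorphic curves $u_k$ converge to $T$, where $J_k\to J$. Fix a representative of each vertex $v$ and a point $z_v$ in its domain. For large $k$ there is a number $s_k^v$ with the following property: after translation by $-s_k^v$, the corresponding part of $u_k$ is the graph of a section $\eta_k$ of $N$, where $\eta_k\to0$ in $C^\infty_{loc}$ and $\eta_k(z_v)\perp\eta_1(z_v)$. The \emph{length} of an edge $e$ with upper vertex $v'$ and lower vertex $v$ is $\ell_e=s_k^{v'}-s_k^v$. It tends to infinity with $k$.

If the end $e$ of $v$ belongs to an edge, we denote the edge by $e$ too. The leading term of the other curve at this edge lies in $E_{v,e}$. By \eqref{eqn:eta1} and the orientation condition in Lemma~\ref{lem:linear}(a), it equals $\sigma_eC_{v,e}\varphi_{v,e}$ for some $C_{v,e}>0$, whether $e$ is a positive or a negative end of $v$. For each even end $e$ of $v$, define
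\begin{equation}
\label{eqn:b}
b_{v,e}=\begin{cases}\sigma_eC_{v,e}\exp(-\mu_{v,e}\ell_e)&\text{if $e$ is an edge,}\\0&\text{if $e$ is free.}\end{cases}
\end{equation}

The next proposition plays the role of the linearized obstruction section of Hutchings-Taubes \cite{ht2}, versions of which are used in \cite{bh,os}. We prove it by rescaling, which requires no normal form for $J$ near the orbits.

\begin{proposition}
\label{prop:neck}
Let $v$ be a vertex of $T$. Suppose that $J_k=J+Q_k$ on a fixed neighborhood of the closure of the projection of $v$ to $Y$, where $Q_k$ vanishes on a fixed neighborhood of the orbits at the ends of $v$. Let $|Q_k|$ be the $C^1$ norm on the first neighborhood. Then for any two even ends $e,f$ of $v$,
\begin{equation}
\label{eqn:neck}
b_{v,e}-b_{v,f}=m^v_{e,f}(Q_k)+o\Big(|Q_k|+\max_g|b_{v,g}|\Big).
\end{equation}
If $T=v$ and $Q_k=0$, then $u_k=v$ for large $k$.
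\end{proposition}

We begin with an elementary lemma. Let $A$ be a nondegenerate asymptotic operator and $\mu$ an eigenvalue. Write $\Pi_{>\mu}$, $\Pi_{\le\mu}$ and so on for the spectral projections, and $\|\cdot\|$ for the $L^2$ norm on the circle.

\begin{lemma}
\label{lem:cone}
There is $\rho_0>0$ with the following property. Let $\eta(s)$, for $s_1\le s\le s_2$, be a smooth family of nonzero sections with $\|\eta'-A\eta\|\le\rho(s)\|\eta\|$, where $\rho\le\rho_0$.
\begin{description}
\item{(a)} If $\|\Pi_{>\mu}\eta\|<\frac12\|\Pi_{\le\mu}\eta\|$ at $s_2$, then for $s\le s'$ we have
\[
\|\eta(s')\|\le2\exp\Big(\mu(s'-s)+2\int_s^{s'}\rho\Big)\|\eta(s)\|.
\]
\item{(b)} Suppose in addition that $\mu$ is simple with unit eigenfunction $\varphi$, and that $\|\Pi_{<\mu}\eta\|\le\frac12\|\Pi_{\ge\mu}\eta\|$ at $s_1$. Then $x=\langle\eta,\varphi\rangle$ is never zero, and $|x'/x-\mu|\le2\rho$.
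\item{(c)} If $\eta$ is defined and bounded on $[s_1,\infty)$, and $\mu$ is the largest negative eigenvalue, then the hypothesis of (a) holds for every $s_2$.
\end{description}
\end{lemma}

\begin{proof}
Split the spectrum between consecutive eigenvalues $a_-<a_+$, one of which is $\mu$. Let $y_-$ and $y_+$ be the norms of the lower and upper parts of $\eta$. Where they are nonzero,
\[
y_-'\le a_-y_-+\rho\|\eta\|,\qquad y_+'\ge a_+y_+-\rho\|\eta\|.
\]
Let $r\in\{\frac12,2\}$. If $\rho_0$ is small, then $(y_+-ry_-)'>0$ whenever $y_+=ry_-$. So the inequality $y_+\ge ry_-$, once true, remains true as $s$ increases.

It follows that the inequalities assumed in (a) and (b) hold on all of $[s_1,s_2]$. In (a), taking $a_-=\mu$, we get $\|\eta\|\le2y_-$ and hence $y_-'\le(\mu+2\rho)y_-$. In (b), the two inequalities together give $\|\eta\|\le2|x|$, while $|x'-\mu x|\le\rho\|\eta\|$. In (c), if the hypothesis failed at some point, then from there on $y_+'\ge(a_+-3\rho)y_+$ with $a_+>0$, and $\eta$ would be unbounded.
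\end{proof}

We also use the standard exponential estimate for long cylinders of small area \cite{hwzsmall}. On a neck running from height $0$ to height $\ell$, away from a bounded distance from its boundary, $u_k$ is the graph over the trivial cylinder of a section which is $O(e^{-as}+e^{-a(\ell-s)})$ together with its derivatives. Here $a>0$ and the bounds are independent of $k$. The same holds on free ends, with $\ell=\infty$. Applying Lemma~\ref{lem:cone}(b),(c) to this section on $[S,\infty)$ with $S$ large, we see that
\begin{equation}
\label{eqn:continuity}
\text{at an even free end, the leading term of $u_k$ converges to that of $T$.}
\end{equation}
Here $u_k$ is translated by $-s_k^v$, where $v$ is the vertex containing that end.

\begin{proof}[Proof of Proposition~\ref{prop:neck}]
Translate $u_k$ so that $s_k^v=0$.

\emph{Step 1. The equation for $\eta_k$.} Pull back $J_k$ to $N$ by the exponential map, and write it in block form with respect to the horizontal and vertical directions. The graph of $\eta$ is holomorphic when
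\[
J_{21}+J_{22}\nabla\eta=\nabla\eta\,(J_{11}+J_{12}\nabla\eta).
\]
Along the zero section $J$ is block diagonal. Expanding, we find that for $\eta_k$ small in $C^1$,
\begin{equation}
\label{eqn:quadratic}
|D_v\eta_k+P(Q_k)|\le C(|\eta_k|+|Q_k|)(|\eta_k|+|\nabla\eta_k|+|Q_k|).
\end{equation}
Far out on the ends, the terms involving $Q_k$ are absent.

We discuss a positive end $e$ of $v$; for negative ends, replace $s$ by $-s$. Use holomorphic cylindrical coordinates $(s,t)$ asymptotic to those of the trivial cylinder. Then $D_v$ converges exponentially to $\partial_s-A$, where $A$ is the asymptotic operator. Let $\ell=\ell_e$ if $e$ is an edge, and $\ell=\infty$ otherwise. By the exponential estimate, there is $s_0$ such that for large $k$ the section $\eta_k$ extends over $s_0\le s\le\ell-s_0$, and satisfies there
\[
\|\eta_k'-A\eta_k\|\le\rho_k\|\eta_k\|,\qquad\rho_k(s)=C\big(e^{-as}+e^{-a(\ell-s)}\big)\le\rho_0.
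\]
If $\eta_k(s)=0$ for one $s$, then $\eta_k$ vanishes on this whole region by the similarity principle, and the bounds in Step 2 are trivial.

\emph{Step 2. Growth bounds.} If $e$ is free, even or odd, then Lemma~\ref{lem:cone}(a),(c) give
\begin{equation}
\label{eqn:decay}
\|\eta_k(s)\|\le Ce^{-a'(s-s_0)}\|\eta_k(s_0)\|
\end{equation}
for some $a'>0$. Suppose that $e$ is an edge. Put $\mu=\mu_{v,e}$, and let $\psi=\sigma_eC_{v,e}\varphi_{v,e}$ be the leading term of the other curve at $e$. For fixed large $S$, the section $\eta_k(\ell-S)$ converges to the section describing that curve at height $-S$. So
\begin{equation}
\label{eqn:far}
\lim_{S\to\infty}\lim_{k\to\infty}e^{\mu S}\eta_k(\ell-S)=\psi.
\end{equation}
Thus the hypothesis of Lemma~\ref{lem:cone}(a) holds at $\ell-S$, once $S$ and then $k$ are large. We obtain
\begin{equation}
\label{eqn:growth}
\|\eta_k(s')\|\le Ce^{\mu(s'-s)}\|\eta_k(s)\|,\qquad s_0\le s\le s'\le\ell-S.
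\end{equation}

\emph{Step 3. Rescaling.} Let $K$ be the compact part of the domain bounded by the circles $|s|=s_0$. We may assume that it contains $z_v$ and the support of each $P(Q_k)$. Put
\[
M_k=|Q_k|+\sup_K|\eta_k|.
\]
If $M_k=0$, then $u_k=v$ by unique continuation and there is nothing to prove. So consider a subsequence with $M_k>0$.

By \eqref{eqn:decay} and \eqref{eqn:growth}, $\eta_k/M_k$ is bounded in $L^2_{loc}$. By \eqref{eqn:quadratic} and elliptic estimates, it is bounded in $W^{1,p}_{loc}$ for every finite $p$. Pass to a subsequence such that $\eta_k/M_k\to\eta$ in $C^0_{loc}$ and $P(Q_k)/M_k\to P$ in $C^0$. Then $D_v\eta+P=0$ and $\eta(z_v)\perp\eta_1(z_v)$. By Step 2, $\eta$ lies in $W_v$ and decays on the free ends.

\emph{Step 4.} We claim that for each even end $e$,
\begin{equation}
\label{eqn:limit}
\lim_{k\to\infty}b_{v,e}/M_k=\gr_e(\eta).
\end{equation}
If $e$ is free then both sides are zero. If $e$ is an edge, write $\eta=e^{\mu s}(x\psi+o(1))$ with $x\in\R$. We must show that $e^{-\mu\ell}/M_k\to x$.

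Suppose that $x=0$. Take $s'=\ell-S$ in \eqref{eqn:growth} and use \eqref{eqn:far}. For every fixed $s$ we get
\[
\limsup_k e^{-\mu\ell}/M_k\le Ce^{-\mu s}\|\eta(s)\|,
\]
and the right side tends to zero as $s\to\infty$.

Suppose that $x\neq0$. Then Lemma~\ref{lem:cone}(b) applies on $[S,\ell-S]$, once $S$ and then $k$ are large. Integrating its conclusion gives
\[
e^{-\mu(\ell-S)}\langle\eta_k(\ell-S),\psi\rangle=e^{-\mu S}\langle\eta_k(S),\psi\rangle\exp\big(O(e^{-aS})\big).
\]
Divide by $M_k$, let $k\to\infty$, and then let $S\to\infty$. By \eqref{eqn:far} this proves \eqref{eqn:limit}.

\emph{Step 5.} By \eqref{eqn:limit} and the definition of the Melnikov numbers,
\[
b_{v,e}-b_{v,f}-m^v_{e,f}(Q_k)=o(M_k).
\]
It remains to show that $M_k=O(|Q_k|+\max_g|b_{v,g}|)$. If not, we can choose the subsequence so that $P=0$, all $\gr_g(\eta)=0$, and $\sup_K|\eta|=1$. By Lemma~\ref{lem:linear}(b), $\eta$ is a multiple of $\eta_1$. The condition at $z_v$ then forces $\eta=0$, a contradiction.

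Since we can start from any subsequence, \eqref{eqn:neck} follows. If $T=v$ and $Q_k=0$, then the bound on $M_k$ shows that $M_k=0$ for large $k$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that there are infinitely many distinct taut curves $u_k$ of bounded action. By Proposition~\ref{prop:buildings} we may assume that they converge to a tree $T$. Let $v$ be a vertex with an even free end $f$. Proposition~\ref{prop:neck}, with $Q_k=0$ and $b_{v,f}=0$, gives $b_{v,e}=o(\max_g|b_{v,g}|)$ for all $e$. So all $b_{v,e}$ vanish, which means that $v$ has no edges. Then $T=v$ and $u_k=v$ for large $k$, a contradiction.

Each taut curve has positive $d\lambda$-area, and the total area of a tree is at most its action. So there are also only finitely many trees below any given action. Transversality was proved in Lemma~\ref{lem:linear}.
\end{proof}

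When $J$ is perturbed, the same estimate forces the turns.

\begin{corollary}
\label{cor:path}
Let $u_k\to T$ as above, where $J_k=J+\varepsilon_kQ+o(\varepsilon_k)$ with $\varepsilon_k\searrow0$, and where $J_k=J$ on a fixed neighborhood of the orbits of $T$. Let $v_1,\ldots,v_n$ be a path of vertices with even ends $f_i\neq e_i$ of $v_i$, such that $f_1$ is free and $e_i$ is paired with $f_{i+1}$ for $i<n$. Suppose that the numbers $m_i=m^{v_i}_{e_i,f_i}(Q)$ all have the same sign $\sigma\in\{\pm1\}$. Then
\begin{equation}
\label{eqn:path}
b_{v_i,e_i}=(b_{v_i,f_i}+\varepsilon_km_i)(1+o(1)).
\end{equation}
Moreover every $e_i$ is an edge with turn $\sigma$. In particular, $e_n$ is not free.
\end{corollary}

\begin{proof}
We have $b_{v_1,f_1}=0$. Assume inductively that $\sigma b_{v_i,f_i}\ge0$. Applying \eqref{eqn:neck} to all even ends of $v_i$ gives $\max_g|b_{v_i,g}|=O(\varepsilon_k+|b_{v_i,f_i}|)$. The terms $b_{v_i,f_i}$ and $\varepsilon_km_i$ cannot cancel, so the error in \eqref{eqn:neck} is small compared with their sum. This proves \eqref{eqn:path}. Hence $\sigma b_{v_i,e_i}>0$, so $e_i$ is an edge with turn $\sigma$ by \eqref{eqn:b}. If $i<n$, it follows that $\sigma b_{v_{i+1},f_{i+1}}>0$.
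\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Transversality}

\begin{lemma}
\label{lem:onto}
Let $v_1,\ldots,v_n$ be distinct somewhere injective taut curves. Let $U\subset Y$ be an open set which meets the projection of each $v_i$, and whose closure misses the orbits at their ends. Then the variations with compact support in $U$ map onto $\bigoplus_i\Coker(D_{v_i})$.
\end{lemma}

\begin{proof}
This is the usual argument, cf.\ \cite{dragnev}. Suppose that two local sheets of the projected curves coincide on an open set. Their conformal structures are both induced by $J|_\xi$, and their $\R$-coordinates then have the same differential. So the sheets differ by a translation. By unique continuation this contradicts the hypotheses, since a nontrivial curve is not invariant under a nonzero translation. By Baire's theorem, a dense set of points $z$ in the domains therefore share their projection to $Y$ with no other point.

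If the lemma fails, then some nonzero $(\psi_i)\in\bigoplus_i\Ker(D_{v_i}^*)$ annihilates all these variations. Say $\psi_1\neq0$; its zeroes are isolated. Choose $z$ as above in the domain of $v_1$, lying over $U$, with $\psi_1(z)\neq0$ and $(v_1^*\lambda)_z\neq0$. The last condition holds on an open dense set because $v_1^*d\lambda>0$. At $z$, both $\pi\circ dv_1$ and the projection $\xi\to N$ are isomorphisms. So a suitable variation supported near the image of $z$ pairs nontrivially with $\psi_1$ and misses the other curves, a contradiction.
\end{proof}

A tree may contain multiple covers, or several copies of one curve. We can separate these by changing the manifold, as follows.

Let $X_T$ be the compact surface obtained from the domains in a tree $T$ by adding the circles at infinity and gluing along the edges. Projection gives a continuous map $F:X_T\to Y$. This map is locally injective. Away from the circles this holds by Lemma~\ref{lem:c}. Near a circle it holds by the asymptotic formula and its $s$-derivative, because the two leading terms at an edge are pointwise independent.

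Choose metrics, and then $r\gg r'>0$ so small that if $\op{dist}(x,x')\le2r$ and $\op{dist}(F(x),F(x'))<2r'$, then $\op{dist}(x,x')<r/2$. Define the \emph{unfolding}
\[
Y_T=\{(x,y)\in X_T\times Y\mid\op{dist}(F(x),y)<r'\}/\sim,
\]
where $(x,y)\sim(x',y)$ if $\op{dist}(x,x')<r$. This is an open three-manifold with a local diffeomorphism to $Y$, and $X_T$ embeds in it. Pull back $\lambda$ and $J$ to $Y_T$. The tree $T$ and all curves close to it lift to $\R\times Y_T$, where the vertices have disjoint embedded projections. If $S$ is a subtree of $T$, then $Y_S$ and $Y_T$ agree near $X_S$.

By Lemma~\ref{lem:onto} applied in $Y_T$, for each vertex $v$ there is a space $V_v$ of variations on $Y_T$ such that
\begin{equation}
\label{eqn:Vv}
V_v\longrightarrow\Coker(D_v)\quad\text{is an isomorphism.}
\end{equation}
We take these variations to be supported in a small ball which misses the other vertices and the orbits of $T$.

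\subsection{Gluing}
\label{sec:gluing}

Put $V_T=\bigoplus_vV_v$. By \eqref{eqn:Vv}, each vertex is an isolated regular solution of the equation with parameters in $V_v$. So we can use the ordinary gluing theorem for transversely cut out configurations; see for example the constructions in \cite[\S5]{ht2} and \cite[\S5]{pardon}. We need the following two statements from it, for $J'$ close to $J$ and equal to $J$ on a fixed neighborhood of the orbits of $T$. If $J'=J+Q'$, we write $J'+p$ for $J+(Q'+p)$.
\begin{description}
\item{(G1)} The space of pairs $(p,u)$, where $p\in V_T$ is small and $u$ is a $(J'+p)$-holomorphic curve close to $T$, is cut out transversely.
\item{(G2)} For every tuple $\ell=(\ell_e)$ of sufficiently large numbers there is such a pair, depending continuously on $\ell$. As $J'\to J$ and all $\ell_e\to\infty$, we have $p\to0$ and $u\to T$, and the edge lengths of $u$ are $\ell_e+o(1)$.
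\end{description}

In a rooted tree, the \emph{incoming} end of a vertex is the one that is the root or leads toward it. The other even ends are \emph{outgoing}. Outgoing ends correspond bijectively to edges. Curves close to a rooted tree are understood to carry the corresponding marker.

\begin{proposition}
\label{prop:glue}
Let $T$ be a rooted tree. Let $J_\varepsilon=J+\varepsilon Q+o(\varepsilon)$ for $\varepsilon>0$, with $J_\varepsilon=J$ on a fixed neighborhood of the orbits of $T$. Suppose that there is $\sigma\in\{\pm1\}$ such that $\sigma m^v_{e,f}(Q)>0$ whenever $f$ is the incoming end and $e$ is an outgoing end of a vertex $v$. Then for small $\varepsilon$, the number of $J_\varepsilon$-holomorphic curves close to $T$ is one if every turn of $T$ equals $\sigma$, and zero otherwise.
\end{proposition}

\begin{proof}
If such curves converge to $T$ along some sequence $\varepsilon\to0$, then every turn is $\sigma$ by Corollary~\ref{cor:path}. So assume that every turn is $\sigma$. To simplify notation, take $\sigma=+1$.

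Regard \eqref{eqn:b} as defining functions $b_{v,e}(\ell)$. Working outward from the root, define $\ell^0=\ell^0(\varepsilon)$ by
\begin{equation}
\label{eqn:model}
b_{v,e}(\ell^0)=b_{v,f}(\ell^0)+\varepsilon m^v_{e,f}(Q),
\end{equation}
where $f$ is incoming and $e$ is outgoing. Each $\ell^0_e$ tends to infinity as $\varepsilon\to0$.

\emph{Uniqueness.} Suppose that $u_k$ and $u_k'$ are $J_{\varepsilon_k}$-holomorphic and converge to $T$. By \eqref{eqn:path} and induction, both have edge lengths $\ell^0_e+o(1)$. Together with the exponential estimates on necks and ends, this shows that a translate of $u_k'$ is the graph of a section $\eta$ of the normal bundle of $u_k$ which is uniformly small in $C^1$. By \eqref{eqn:continuity}, after a further translation of size $o(1)$, the two curves have the same leading term at the root.

By \eqref{eqn:quadratic} for $u_k$, the section $\eta$ solves a linear Cauchy-Riemann equation. Suppose that $\eta\not\equiv0$. Then its zeroes are positive, and by \cite[Thm.\ 2.2]{s1} it has a decaying eigenfunction as its leading term on each end. At the root the extremal eigenvalue is simple and its term has cancelled, so the winding bound there is strict. The number of zeroes of $\eta$ is then less than $c(u_k)=0$, which is impossible. Hence $u_k=u_k'$.

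\emph{Existence.} Work in $Y_T$. Going outward from the root, choose constants $r_e>0$ such that $\mu_{v,e}r_e>\mu_{v,f}r_f$ whenever $f$ is incoming and $e$ is outgoing at $v$. Here $r_f=0$ if $f$ is the root. For $\ell$ in the box $|\ell_e-\ell_e^0|\le r_e$, let $(p,u)$ be given by (G2) with $J'=J_\varepsilon$. Write $p=(p_v)$.

Near $v$, the structure $J_\varepsilon+p$ equals $J_\varepsilon+p_v$. So Proposition~\ref{prop:neck} gives, uniformly on the box as $\varepsilon\to0$,
\[
m^v_{e,f}(p_v)=b_{v,e}(\ell)-b_{v,f}(\ell)-\varepsilon m^v_{e,f}(Q)+o\Big(\varepsilon+|p_v|+\max_g|b_{v,g}(\ell)|\Big).
\]
By \eqref{eqn:coker} and \eqref{eqn:Vv}, the left sides are linear coordinates on $V_v$. Hence the term $|p_v|$ can be dropped from the error. By \eqref{eqn:model}, the remaining error is $o(b_{v,e}(\ell^0))$.

On the face $\ell_e=\ell_e^0-r_e$ of the box we have
\[
b_{v,e}(\ell)=e^{\mu_{v,e}r_e}b_{v,e}(\ell^0),\qquad b_{v,f}(\ell)+\varepsilon m^v_{e,f}(Q)\le e^{\mu_{v,f}r_f}b_{v,e}(\ell^0).
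\]
So $m^v_{e,f}(p_v)>0$ on this face when $\varepsilon$ is small. Likewise $m^v_{e,f}(p_v)<0$ on the opposite face. By the Poincar\'e-Miranda theorem, $p=0$ at some point of the box. The corresponding curve projects to the desired curve in $\R\times Y$.
\end{proof}

\subsection{Comparison with a nearby almost complex structure}

Call $J'$ \emph{$L$-regular} if it has no obstructed curve of action less than $L$. The phrase ``below $L$'' will mean ``on orbits of action less than $L$''.

\begin{proposition}
\label{prop:compare}
For every $J$ and $L$, there are $L$-regular $\lambda$-compatible structures $J'$ arbitrarily close to $J$ such that:
\begin{description}
\item{(a)} $\nu_{J'}=\nu_J$ below $L$.
\item{(b)} If $\nu_J=0$ below $L$, then $\delta_{J'}=\hd_J$ below $L$.
\end{description}
\end{proposition}

\begin{proof}
All curves and trees in this proof have action less than $L$.

\emph{Step 1. The perturbation.} Let $U$ be the complement of a closed neighborhood of the orbits of action less than $L$. Take this neighborhood so small that each of the finitely many taut curves meets $\R\times U$. By Lemma~\ref{lem:onto} and \eqref{eqn:coker}, there is a variation $Q$ supported in $U$ such that
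\begin{equation}
\label{eqn:Q}
m^v_{e,f}(Q)>0\quad\text{if $f$ is an even positive end and $e$ an even negative end of $v$,}
\end{equation}
for every somewhere injective taut $v$. By the remark after \eqref{eqn:coker}, this then holds for every taut $v$.

By compactness, all taut curves for structures close to $J$ meet $\R\times U$. After a generic perturbation in $U$, the somewhere injective ones have positive index; see \cite{dragnev} or \cite[Thm.\ 8.1]{wendlsft}. By Lemma~\ref{lem:covers}, we can therefore choose $L$-regular structures
\[
J_\varepsilon=J+\varepsilon Q+o(\varepsilon)
\]
which equal $J$ outside $U$. We will take $J'=J_\varepsilon$ with $\varepsilon$ small.

By Proposition~\ref{prop:buildings}, every index one $J_\varepsilon$-holomorphic plane or cylinder, with a marker at its even end, is close to exactly one rooted tree $T$ for $J$. Its sign is $\sgn(T)$ by \eqref{eqn:continuity}. Let $n_T$ be the number of these curves close to $T$. Then
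\begin{equation}
\label{eqn:sum}
\nu_{J_\varepsilon}(\gamma)=\sum_T\sgn(T)n_T,\qquad d(\gamma)\langle\delta_{J_\varepsilon}\alpha,\beta\rangle=\sum_T\sgn(T)n_T.
\end{equation}
The first sum is over all plane trees at $\gamma$. The second is over all rooted trees from $\alpha$ to $\beta$, with $\gamma$ the even one of these orbits.

\emph{Step 2. Positive roots.} If the root of $T$ is a positive end, then every incoming end is positive. By \eqref{eqn:Q} and Proposition~\ref{prop:glue}, $n_T$ is $1$ if $T$ is coherent and $0$ otherwise. This proves (a), and it proves (b) for even $\alpha$.

Suppose that the root is a negative end. Call the path from the root up to the odd positive end the \emph{trunk}. Each edge off the trunk cuts off a plane tree. Along the trunk the Melnikov numbers $m^v_{e,f}(Q)$, with $f$ incoming and $e$ the next edge of the trunk, are negative by \eqref{eqn:Q}. So if there are no plane trees, as in the dynamically convex case, then Proposition~\ref{prop:glue} with $\sigma=-1$ finishes the proof.

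In general the Melnikov numbers off the trunk need not be negative. We will deform them in the unfoldings, and show that the total count does not change. Assume from now on that $\nu_J=0$ below $L$.

\emph{Step 3. Local perturbations.} The \emph{position} of a vertex in a rooted tree is the isomorphism class of the subtree formed by the path from the root to that vertex, together with the marker. There are finitely many positions, and distinct vertices of one tree have distinct positions. For each position choose a space as in \eqref{eqn:Vv}, and let $V$ be the direct sum of these spaces. A small $p\in V$ determines a structure $J_\varepsilon+p$ on $Y_T$ for every rooted tree $T$.

If $S$ is a subtree of $T$, a \emph{$p$-curve near $S$} is a $(J_\varepsilon+p)$-holomorphic curve in a small fixed neighborhood of $S$. This notion involves only $S$ and the positions of its vertices. By Theorem~\ref{thm:main}(a), $S$ is isolated among $J$-holomorphic trees. Hence all $p$-curves near $S$ converge to $S$ as $(\varepsilon,p)\to0$. We restrict to small $\varepsilon$ and to a small ball of parameters $p$. By Proposition~\ref{prop:buildings}, any limit of $p$-curves near $S$ is then obtained by cutting $S$ along some edges and taking a curve near each piece. By (G1), the pairs $(p,w)$ with $w$ a $p$-curve near $S$ form a manifold $\M_S$ of dimension
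\begin{equation}
\label{eqn:dim}
\dim V-(h_+(S)-1).
\end{equation}

A \emph{branch} is a rooted tree, or the part of one which lies beyond some edge, with the positions that it inherits. In the second case we regard it as a rooted tree by fixing a marker on the end to which it is attached. Let $n_B(p)$ be the number of $p$-curves near the branch $B$. These curves are regular and finite in number, by the proof of Theorem~\ref{thm:main}(a). Call $p$ \emph{good for $B$} if there is no $p$-curve near any subtree $S\subset B$ with $h_+(S)\ge2$. Since $J_\varepsilon$ is $L$-regular, $p=0$ is good for every branch.

\emph{Step 4. Wall crossing.} Consider finitely many branches, and a generic path $p(t)$, $0\le t\le1$, whose endpoints are good for all of them. Let $B$ be one of these branches. By \eqref{eqn:dim}, the path misses the image of $\M_S$ for $S\subset B$ with $h_+(S)\ge3$, and is transverse to $\M_S\to V$ when $h_+(S)=2$. In the latter case, call a pair $(t,w)$ with $w$ a $p(t)$-curve near $S$ a \emph{wall} for $S$. Disjoint subtrees of $B$ involve different summands of $V$, so generically they have no walls at the same time.

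Each cut increases the sum of $h_+-1$ over the pieces by one. It follows that walls cannot degenerate, so they are finite in number. It also follows that curves near $B$ can break along only one edge $e$ at a time. Such an edge divides $B$ into a part $B_e'$ containing the root and a branch $B_e''$. The limit is a pair $(w,w'')$, where $(t,w)$ is a wall for $B_e'$ and $w''$ is a $p(t)$-curve near $B_e''$.

By transversality, the Melnikov number $m^w_{e,f}(\dot p(t))$ is nonzero, where $f$ is the root. Let $\iota(t,w)$ be its sign. By \eqref{eqn:continuity}, the two-vertex tree $(w,w'')$ has turn $\sigma_e$. Apply Proposition~\ref{prop:glue} to this tree, moving along the path in each direction. It glues to exactly one curve just after time $t$ if $\iota(t,w)=\sigma_e$, and to exactly one just before time $t$ otherwise. In each case it glues to none on the other side. Therefore
\begin{equation}
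\label{eqn:wall}
n_B(p(1))-n_B(p(0))=\sum_e\ \sum_{\text{walls }(t,w)\text{ for }B_e'}\iota(t,w)\,\sigma_e\,n_{B_e''}(p(t)).
\end{equation}

\emph{Step 5. Plane trees cancel.} Consider an end, at an orbit $\gamma$, to which a plane tree is attached in some rooted tree. Any other plane tree at $\gamma$ can be attached in its place. We claim that if $p$ is good for all the resulting branches $B$, then
\begin{equation}
\label{eqn:cancel}
\sum_B\sgn(B)n_B(p)=0.
\end{equation}
For $p=0$ the sum is $\nu_{J_\varepsilon}(\gamma)$, which is zero by (a). In general we use induction on the action of $\gamma$.

Join $0$ to $p$ by a generic path, multiply \eqref{eqn:wall} by $\sgn(B)$, and sum over $B$. Group the terms according to the subtree $B'=B_e'$ and the wall $(t,w)$. Within one group, $B''=B_e''$ runs over all plane trees that can be attached to $B'$ at $e$. The factors $\sgn(B)$ and $\iota(t,w)$ are constant on the group, and $\sigma_e=\pm\sgn(B'')$ with a sign depending only on $B'$. Since $B'$ has a wall at time $t$, the point $p(t)$ is good for every $B''$. The orbit at $e$ has smaller action than $\gamma$, so the group sums to zero by induction. This proves \eqref{eqn:cancel}.

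\emph{Step 6. Negative roots.} Let $\alpha$ be odd and $\beta$ even. By \eqref{eqn:Vv}, there is $q\in V$ such that $m^v_{e,f}(Q+q)=-1$ at every position, for $f$ incoming and $e$ outgoing. By Corollary~\ref{cor:path}, $\varepsilon q$ is good for every branch when $\varepsilon$ is small. By Proposition~\ref{prop:glue}, if $T$ goes from $\alpha$ to $\beta$, then $n_T(\varepsilon q)$ is $1$ if $T$ is coherent and $0$ otherwise.

Join $0$ to $\varepsilon q$ by a generic path with $|p(t)-t\varepsilon q|\le\varepsilon^2$. For every $t\in[0,1]$, the Melnikov numbers of $Q+tq$ along the trunk of $T$ are negative, since this holds for $t=0$ and $t=1$. So for small $\varepsilon$ there is no wall for $T_e'$ when $e$ is on the trunk. Indeed, a sequence of such walls with $\varepsilon\to0$ would converge to $T_e'$, in which $e$ is free, contradicting Corollary~\ref{cor:path}.

Thus only edges that cut off plane trees contribute to \eqref{eqn:wall}. Multiply by $\sgn(T)$, sum over $T$, and group the terms as in Step 5. By \eqref{eqn:cancel}, each group sums to zero. Hence
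\[
\sum_T\sgn(T)n_T(0)=\sum_T\sgn(T)n_T(\varepsilon q)=\sum_{T\text{ coherent}}\sgn(T).
\]
By \eqref{eqn:sum} and \eqref{eqn:hd}, this completes the proof of (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b),(c)}

We use the following parts of \cite[Thm.\ 1.1]{pardon}.
\begin{itemize}
\item For any $\lambda$-compatible structure there are virtual counts of index one curves. They define a derivation $\mathbf{d}$ with $\mathbf{d}^2=0$ on the free supercommutative $\Q$-algebra generated by the good orbits.
\item For an exact cobordism with a tame almost complex structure which is cylindrical on the ends, there are virtual counts of index zero curves. They define a unital algebra map $\Phi$ which intertwines the differentials chosen at the two ends.
\item If a compactified moduli space is regular of dimension zero, or empty, then its virtual count is its ordinary count.
\end{itemize}
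Write $\mathbf{d}_n$ and $\Phi_n$ for the parts of these maps which take a generator to words of length $n$.

Suppose that $J'$ is $L$-regular. By Proposition~\ref{prop:buildings}(b), an index one building of action less than $L$ with at most one negative free end is a tree. It has only one vertex, since otherwise the vertex containing its even free end would be obstructed. It is regular by Lemma~\ref{lem:linear}. Hence below $L$ we have $\mathbf{d}_0=\nu_{J'}$ and $\mathbf{d}_1=\delta_{J'}\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix $L$ and take $J'$ from Proposition~\ref{prop:compare}. Below $L$ we have $\mathbf{d}_0=0$, so the linear part of $\mathbf{d}^2=0$ reads $\mathbf{d}_1^2=0$. Since $\mathbf{d}_1=\hd_J\kappa$ below $L$, and $L$ is arbitrary, $\hd_J\kappa\hd_J=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Fix $L$ and $J$. Let $J'$ and $J''$ be $L$-regular structures in a small open neighborhood $\mathcal{U}$ of $J$. Interpolate between them by an $s$-dependent family of $\lambda$-compatible structures close to $J$. This is compatible with $d(e^s\lambda)$, and gives a map $\Phi$ with $\Phi\mathbf{d}'=\mathbf{d}''\Phi$.

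If $\mathcal{U}$ is small enough, then $\Phi_0=0$ below $L$. Otherwise, shrinking $\mathcal{U}$ and using compactness, we would obtain an index zero $J$-holomorphic building with no negative free end, contrary to Proposition~\ref{prop:buildings}(a).

Curves in this cobordism have nonnegative $d\lambda$-area, which vanishes only for covers of trivial cylinders. The trivial cylinders of action less than $L$ are regular, because their deformation operators are close to the invertible operators $\partial_s-A_\gamma$. So below $L$, $\Phi_1\gamma$ is a nonzero multiple of $\gamma$ plus orbits of smaller action. Thus $\Phi_1$ is a filtered isomorphism there.

The constant part of $\Phi\mathbf{d}'=\mathbf{d}''\Phi$ now reads $\mathbf{d}_0'=\mathbf{d}_0''\Phi_1$. Hence $\nu_{J'}$ vanishes below $L$ if and only if $\nu_{J''}$ does. When they vanish, the linear part reads $\Phi_1\mathbf{d}_1'=\mathbf{d}_1''\Phi_1$.

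Apply Proposition~\ref{prop:compare} to each element of $\mathcal{U}$. We conclude that the vanishing of $\nu$ below $L$, and the isomorphism type of the filtered complex below $L$, are locally constant in $J$. They are constant because the space of $\lambda$-compatible structures is connected.

Finally, over $\Q$, a graded filtered complex with finitely many generators below each level is a direct sum of complexes with one or two generators. This follows by applying the reduction of \cite{barannikov} to the generators in order of action. The number of summands with given actions and gradings is determined by the truncations. So the whole complex is independent of $J$ up to filtered isomorphism.
\end{proof}

\begin{remark}[\bf avoiding virtual techniques]
\label{rem:classical}
If $\lambda$ is dynamically convex, one can use \cite{hn} instead of \cite{pardon} to prove (b). By compactness and Lemma~\ref{lem:linear}, a small perturbation of an $L$-regular $J'$ does not change $\delta_{J'}$ below $L$. So we may take $J'$ to be generic.

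The embeddedness hypothesis is used in \cite{hn} only to exclude one limit of cylinders $u_k$. This limit consists of an index zero branched cover of $\R\times\gamma$, from $\gamma^{d_1+d_2}$ to $\gamma^{d_1}$ and $\gamma^{d_2}$, with an index two plane attached at $\gamma^{d_2}$. It can be excluded for every $d_2$ as follows. The index condition says that $\theta=\theta(\gamma)$ is irrational and $\floor{(d_1+d_2)\theta}=\floor{d_1\theta}+\floor{d_2\theta}$. The plane has $c=0$, so its end has winding number $\floor{d_2\theta}$. Remove from $u_k$ a disk approximating a large compact part of the plane. The rest of $u_k$ lies over a tubular neighborhood of $\gamma$, and its intersection number with $\R\times\gamma$ is at most
\[
\floor{(d_1+d_2)\theta}-\ceil{d_1\theta}-\floor{d_2\theta}=-1.
\]
This contradicts positivity of intersections.
\end{remark}

\section{Proof of Theorem~\ref{thm:example}}
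\label{sec:example}

\emph{Step 1. A gradient flow.} Let $H$ be a Morse function on $S^2$ with maxima $x_1,x_2$, saddles $y_1,y_2$ and minima $z_1,z_2$, such that $H(x_i)>H(y_1)>H(y_2)>H(z_j)$. Assume that a level set $C$ between the saddles is connected. For any metric, there is one downward flow line from each $x_i$ to $y_1$, and one from $y_2$ to each $z_j$.

The flow lines leaving $y_1$ cross $C$ at two points $a,a'$, and those arriving at $y_2$ cross it at two points $b,b'$. Modify the metric near $C$ so that $a=b$ and $a'\neq b'$. Label the extrema so that $b'$ comes from $x_1$ and $a'$ flows to $z_1$. Then there is exactly one flow line from $y_1$ to $y_2$, exactly one from $y_1$ to $z_1$, and none from $x_2$ to $y_2$.

\emph{Step 2. A circle-invariant example.} Let $\lambda_0$ be the standard contact form on $S^3$. Its Reeb vector field $X$ generates the Hopf action. Pull back $H$ to $S^3$ and put $\lambda=(1+\varepsilon H)\lambda_0$, with $\varepsilon>0$ small. This is the contact form of a strictly convex hypersurface. Let $L$ be $3/2$ times the period of $X$. By the standard calculation for this perturbation, the orbits of action less than $L$ are the six fibers over the critical points of $H$. They are nondegenerate, and $\CZ$ is $3$ plus the Morse index.

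Let $J$ be the $\lambda$-compatible structure whose restriction to $\xi$ lifts the conformal structure from Step 1. It is invariant under the Hopf action, so $X$ and $JX$ commute. The field $JX$ projects to $\nabla H$ times a nowhere zero function. Hence the orbits of the flows of $X$ and $JX$ are holomorphic cylinders, with one over each gradient flow line up to translation.

These cylinders include all taut curves of action less than $L$. Indeed, such a curve is a somewhere injective cylinder, for reasons of action and index. By Theorem~\ref{thm:main}(a), whose proof uses only orbits of action less than $L$, there are finitely many of them. So the circle preserves each one up to translation. The translation defines a continuous homomorphism $S^1\to\R$, which must be zero. The curve is therefore tangent to $X$, and hence to $JX$.

By Step 1, it follows that
\begin{equation}
\label{eqn:nonzero}
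\langle\delta\kappa\delta x_2,z_1\rangle=\langle\delta x_2,y_1\rangle\langle\delta y_1,z_1\rangle=\pm1.
\end{equation}
The only obstructed curve of action less than $L$ is the cylinder $v$ from $y_1$ to $y_2$.

\emph{Step 3. Making the form nondegenerate.} Let $W\subset S^3$ be the preimage of a thin closed disk neighborhood of the closed flow line from $y_1$ to $y_2$. The Reeb flow preserves $H$. So the only Reeb orbits contained in $W$ are the covers of the two saddle fibers, which are hyperbolic. Since all degenerate orbits leave $W$, the usual genericity argument gives nondegenerate contact forms $\lambda_k\to\lambda$ for $\xi$ with $\lambda_k=\lambda$ on $W$. For large $k$ they still come from strictly convex hypersurfaces. Let $J_k$ be the $\lambda_k$-compatible structure with $J_k|_\xi=J|_\xi$.

Each index one $J$-holomorphic cylinder of action less than $L$ is regular, so it persists to a unique $J_k$-holomorphic cylinder. Suppose that for arbitrarily large $k$ there is some other index one cylinder of action less than $L$. By Proposition~\ref{prop:buildings}, a subsequence converges to a tree with more than one vertex. The vertex containing the even free end is obstructed, so it is $v$. Now Proposition~\ref{prop:neck} uses the Cauchy-Riemann equation only near $v$, where $J_k=J$. For the edge $e$ at $v$ it gives $b_{v,e}=o(|b_{v,e}|)$, which is impossible.

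Hence \eqref{eqn:nonzero} holds for $(\lambda_k,J_k)$ when $k$ is large. This proves Theorem~\ref{thm:example}. These forms are dynamically convex by \cite{hwzconvex}, and on $S^3$ this implies that their index $3$ orbits are embedded \cite[\S1.4]{hn}. So the example satisfies every hypothesis of \cite{hn} except the genericity of $J$. \qed

\end{document}
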